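\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremN}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand\bZ{{\mathbb Z}}
\newcommand\cH{{\mathcal H}}
\newcommand\cP{{\mathcal P}}
\newcommand\cS{{\mathcal S}}
\newcommand\cT{{\mathcal T}}
\newcommand\cB{{\mathcal B}}
\newcommand\cK{{\mathcal K}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}

\title{Extensibility and innerness for automorphisms of $C^*$-algebras and II$_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
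\maketitle

\begin{abstract}
  An automorphism of a unital $C^*$-algebra $A$ is extensible if it is the restriction of an automorphism of $B$ for every unital inclusion $A\subseteq B$. We prove that (a) the extensible automorphisms are exactly the inner ones; and (b) this remains true inside the class of separable $C^*$-algebras, and inside its nuclear, exact and type I subclasses. This settles the $C^*$-algebraic form of the question of Macintyre that Schupp answered for groups, and extends a result of Farah and Hirshberg on separable simple algebras.

  We also prove that an endomorphism of a separable II$_1$ factor extends to all larger separable II$_1$ factors only if it is an inner automorphism.
\end{abstract}

\section*{Introduction}

An inner automorphism extends to any larger structure, since the element implementing it is still available there. The present paper is about the converse, for operator algebras.

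For groups the converse was asked by Macintyre and proved by Schupp \cite{schupp}. The subject has since developed along two lines.
\begin{itemize}
\item One can ask only that extensions {\it exist}. Innerness then follows for finite groups \cite{pettet} and compact connected groups \cite{chi-ext}. Fournier-Facio \cite{ff} recently proved the version for non-trivial endomorphisms of arbitrary groups, answering \cite[Question 5]{bg}. The analogous statement can fail for algebras over commutative rings \cite{by}.
\item Or one can ask that the extensions be {\it functorial}. This is the setting of Bergman \cite{bg}, and of Chirvasitu's work \cite{chi} on (restricted) Lie algebras and compact connected groups.
\end{itemize}

We assume no functoriality. The closest results we know of are two lemmas that Farah and Hirshberg use as steps in transfinite constructions:
\begin{enumerate}[(a)]
\item an outer automorphism of a separable, {\it simple}, unital, non-type I $C^*$-algebra fails to extend to some larger separable simple one \cite[\S 2]{fh1};
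\item an outer automorphism of the {\it hyperfinite} II$_1$ factor fails to extend to some larger hyperfinite II$_1$ factor \cite[Theorem 7]{fh2}.
\end{enumerate}
Both come with additional control over further enlargements, which we do not pursue. The first rests on Kishimoto's theorem \cite[Theorem 2.1]{kish} that an outer automorphism of a separable simple unital $C^*$-algebra moves the class of some irreducible representation, much as \cite{chi} rests on McMullen's theorem \cite{mcm} for compact connected groups. Without simplicity that route is closed. On the algebra of convergent sequences in $M_2$ with diagonal limit, for instance, conjugation by $\left(\mathrm{diag}(1,(-1)^n)\right)_n$ is outer but fixes the class of every irreducible representation. To our knowledge the general problem has remained open, even for separable type I algebras.

Theorem \ref{th:cast} resolves it:

\begin{theoremN}
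  Let $A$ be a unital $C^*$-algebra.
  \begin{enumerate}[(a)]
  \item There is a unital inclusion $A\subseteq B$ such that the only automorphisms of $A$ extending to automorphisms of $B$ are the inner ones.
  \item If $A$ is separable, every outer automorphism of $A$ fails to extend to some separable unital $B\supseteq A$, which can be chosen nuclear, exact or type I whenever $A$ is.
  \end{enumerate}
\end{theoremN}

The strategy is borrowed from \cite[\S 1]{chi}, which builds on \cite{bg}. There, a functorial derivation of a Lie algebra $L$ is evaluated on a generic element $x$, giving a formula $[a,x]$ with $a$ in the enveloping algebra $U(L)$. An additivity criterion, namely primitivity, then forces $a$ back into $L$. Here
\begin{itemize}
\item the enveloping algebra is replaced by $\cB(H)\supseteq A$, and $a$ by a unitary $T$ implementing the automorphism;
\item the generic element is a rank-one projection $p$ with unspecified range;
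\item and primitivity is replaced by affine dependence on states, which forces $T$ back into $A$ modulo the compact operators (Proposition \ref{pr:generic}).
\end{itemize}
What functoriality would provide for free is a {\it single} $T$ serving for all $p$ at once. Most of the work goes into building algebras $B$ that enforce this. A cardinality argument does it for part (a). In part (b) there is no room for such an argument, and we use Voiculescu's theorem and Fourier analysis on finite groups instead.

Section \ref{se:fact} turns to factors. There we can handle endomorphisms as well, obtaining the counterpart of the main equivalence in \cite{ff} (Theorem \ref{th:fact}).

\begin{theoremN}
  A unital endomorphism of a II$_1$ factor $M$ with separable predual extends to a unital endomorphism of every II$_1$ factor $N\supseteq M$ with separable predual if and only if it is an inner automorphism.
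\end{theoremN}

The generic element is now a freely adjoined factor, constrained only to commute with an abelian subalgebra of $M$. That subalgebra is built by the inductive method of Popa \cite{popa81,popa83,popa19}.

\section{$C^*$-algebras}\label{se:cast}

Morphisms preserve adjoints, inclusions of unital algebras are unital, and ideals are closed and two-sided. We write
\begin{itemize}
\item $\cS(A)$ for the state space of $A$, with its weak$^*$ topology;
\item $\eta\eta^*$ for the projection onto the line spanned by a unit vector $\eta$, and $\omega_\eta\in\cS(A)$ for the state $a\mapsto\ip{a\eta}{\eta}$ when $A\subseteq \cB(H)$;
\item $x\equiv y$ when $x-y$ belongs to the algebra $\cK(H)$ of compact operators.
\end{itemize}
A unitary $T$ {\it normalizes} an algebra $D$ if $TDT^*=D$. To say that $\alpha\in\Aut(A)$ {\it extends} to $B\supseteq A$ is to say that it is the restriction of an automorphism of $B$.

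\begin{theorem}\label{th:cast}
  Let $A\ne 0$ be a unital $C^*$-algebra.
  \begin{enumerate}[(a)]
  \item There is a unital $C^*$-algebra $B\supseteq A$ such that every automorphism of $A$ extending to $B$ is inner.
  \item If $A$ is separable and $\alpha\in\Aut(A)$ is outer, then $\alpha$ fails to extend to some unital $C^*$-algebra of the form $B=A+J$, with $J$ a separable type I ideal of $B$. Such a $B$ is separable, and is nuclear, exact or type I if $A$ is.
  \end{enumerate}
\end{theorem}

The last sentence follows from standard permanence properties (see \cite[Chapters 9 and 10]{bo} for the first two): $A+J$ is a quotient of a {\it split} extension of $A$ by $J$, and each of the three classes is closed under split extensions and quotients. The remaining assertions are proved in \S\ref{subse:arb} and \S\ref{subse:sep}, using a common criterion.

\subsection{Generic projections}

The quantity $|\ip{T\eta}{\eta}|^2$ below is the compression of $T^*pT$ to the range of $p=\eta\eta^*$. The argument is a variant of the one behind Kadison's description \cite{kad} of $A$ as the continuous affine functions on $\cS(A)$.

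\begin{proposition}\label{pr:generic}
  Let $A\subseteq \cB(H)$ be a unital $C^*$-subalgebra and $T\in\cB(H)$. If there is $f\in C(\cS(A))$ with
  \begin{equation*}
    |\ip{T\eta}{\eta}|^2=f(\omega_\eta)\quad\text{for all unit vectors }\eta\in H,
  \end{equation*}
  then $T\in A+\cK(H)$.
\end{proposition}
\begin{proof}
  We may assume $\dim H=\infty$. By Glimm's lemma \cite[11.2.1]{dix}, a state $\psi$ of $\cB(H)$ vanishing on $\cK(H)$ is a weak$^*$ limit of vector states. Hence $|\psi(T)|^2=f(\psi|_A)$.

  Suppose that two such states $\psi_0,\psi_1$ agree on $A$. All of their convex combinations then have the same restriction to $A$, so the modulus is constant on the segment joining $\psi_0(T)$ to $\psi_1(T)$. A circle contains no non-degenerate segment, whence $\psi_0(T)=\psi_1(T)$.

  The space $A+\cK(H)$ is closed and self-adjoint. If it did not contain $T$, the Hahn--Banach theorem would provide a hermitian functional on $\cB(H)/\cK(H)$ vanishing on the image of $A$ but not on that of $T$. Since this functional vanishes at $1$, its Jordan decomposition exhibits it as a multiple of a difference $\psi_0-\psi_1$ of states. This contradicts the preceding paragraph.
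\end{proof}

\subsection{Arbitrary algebras}\label{subse:arb}

A functorial extension of $\alpha$ to $\cB(\cH)$ would preserve every subalgebra containing $A$. The next lemma recovers this for two prescribed subalgebras, by means of a variant of the Tychonoff plank.

\begin{lemma}\label{le:plank}
  Let $D_1,D_2\subseteq\cB(\cH)$ be unital $C^*$-subalgebras containing $A$. There is a unital $C^*$-algebra $B\supseteq A$ such that every $\alpha\in\Aut(A)$ extending to $B$ is implemented by a unitary on $\cH$ that normalizes both $D_1$ and $D_2$.
\end{lemma}
\begin{proof}
  Choose discrete spaces with $|\cB(\cH)|<|Z_1|<|Z_2|$, let $Z_i^+=Z_i\cup\{\infty\}$ be their one-point compactifications, and put $X=Z_1^+\times Z_2^+$. Let $B$ consist of the norm-continuous functions $g:X\to\cB(\cH)$ with
  \begin{equation*}
    g(\infty,y)\in D_1\quad\text{and}\quad g(x,\infty)\in D_2,\qquad \forall x\in Z_1^+,\ y\in Z_2^+.
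  \end{equation*}
  It contains $A$ as constant functions. The image $B_w$ of evaluation at $w\in X$ is $\cB(\cH)$, $D_1$ or $D_2$ for $w$ in
  \begin{equation}\label{eq:strata}
    Z_1\times Z_2,\qquad \{\infty\}\times Z_2,\qquad Z_1\times\{\infty\}
  \end{equation}
  respectively. The first of these sets is dense, so the center of $B$ is $C(X)$. The kernel of evaluation at $w$ is generated by the central elements vanishing at $w$.

  An extension $\beta\in\Aut(B)$ of $\alpha$ therefore induces a homeomorphism $h$ of $X$ and isomorphisms
  \begin{equation*}
    \beta_w:B_w\to B_{h(w)},\qquad \beta_w(g(w))=(\beta g)(h(w)),
  \end{equation*}
  all restricting to $\alpha$ on $A$. Moreover, $h$ preserves each of the sets \eqref{eq:strata}. Indeed, the first consists of the isolated points, and the other two make up the isolated points of its complement. Points of the second have neighborhoods of cardinality $|Z_1|$, while points of the third do not.

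  A continuous map from $Z_i^+$ to a metric space takes its value at $\infty$ at all but countably many points. Given $x\in Z_1$ and $d\in D_2$, let $g\in B$ equal $d$ on $\{x\}\times Z_2^+$ and $0$ elsewhere. Continuity of $y\mapsto(\beta g)(h(x,y))$ shows that $\beta_{(x,y)}(d)=\beta_{(x,\infty)}(d)$ for all but countably many $y$. There are only $|Z_1|<|Z_2|$ pairs $(x,d)$, so we can fix $y\in Z_2$ with
  \begin{equation*}
    \beta_{(x,y)}|_{D_2}=\beta_{(x,\infty)}\quad\text{for all }x\in Z_1.
  \end{equation*}
  In the same way, for this $y$ and each $d\in D_1$ we have $\beta_{(x,y)}(d)=\beta_{(\infty,y)}(d)$ for all but countably many $x$. As $|D_1|<|Z_1|$, some $x\in Z_1$ works for all $d$. The automorphism $\beta_{(x,y)}$ of $\cB(\cH)$ then maps each $D_i$ onto itself, and any unitary implementing it will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cast}(a)]
  Represent $A\subseteq\cB(H)$ with infinite multiplicity, so that $A\cap\cK(H)=0$, and let $\cP$ be the set of rank-one projections on $H$. Take a Hilbert space $L$ with a decomposition $1=\sum_{p\in\cP}q_p$ into non-zero projections of pairwise distinct (cardinal) ranks. On $\cH=H\otimes L$ define
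  \begin{equation*}
    e=\sum_{p\in\cP}p\otimes q_p,\qquad D_1=\cB(H)\otimes 1,\qquad D_2=C^*(A\otimes 1,\,e).
  \end{equation*}
  Let $B$ be as in Lemma \ref{le:plank}, let $\alpha$ extend to $B$, and let $T$ be the resulting unitary.

  Since $T$ normalizes $D_1$, it is of the form $T_0\otimes v$ for unitaries $T_0$ and $v$, with $T_0$ implementing $\alpha$. For $p\in\cP$, the spectral projection of $(p\otimes1)e(p\otimes 1)$ at $1$ is $p\otimes q_p$. It follows that
  \begin{equation*}
    (D_1\cup D_2)''=\prod_{p\in \cP}\cB(H)\otimes q_p.
  \end{equation*}
  As $T$ normalizes this algebra, $\Ad v$ permutes the $q_p$. Their ranks being distinct, it fixes each of them. Consequently
  \begin{equation}\label{eq:tet}
    \sum_p T_0^*pT_0\otimes q_p=T^*eT\in D_2.
  \end{equation}

  To $b=\sum_p b_p\otimes q_p\in D_2$ attach the function $\eta\mapsto\ip{b_{\eta\eta^*}\eta}{\eta}$ on the unit sphere of $H$. For a word $b=a_0ea_1\cdots ea_r$ with $a_i\in A$, this is $\prod_i\omega_\eta(a_i)$. The functions $\eta\mapsto f(\omega_\eta)$ with $f\in C(\cS(A))$ form a uniformly closed space, so every $b\in D_2$ gives a function of this form.

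  The function attached to \eqref{eq:tet} is $|\ip{T_0\eta}{\eta}|^2$. By Proposition \ref{pr:generic}, $T_0\equiv a$ for some $a\in A$. The elements $a^*a-1$, $aa^*-1$ and $ax-\alpha(x)a$ (for $x\in A$) lie in $A\cap\cK(H)=0$, so $\alpha=\Ad a$ is inner.
\end{proof}

\subsection{Separable algebras}\label{subse:sep}

Throughout this subsection $A$ is separable and $\alpha\in\Aut(A)$ is fixed. We first dispose of the easy case.

\begin{lemma}\label{le:moves}
  If $\pi\circ\alpha\not\cong\pi$ for some irreducible representation $\pi$ of $A$, then $\alpha$ fails to extend to some $B=A+J$ as in Theorem \ref{th:cast}(b).
\end{lemma}
\begin{proof}
  Let $\sigma$ be a faithful unital representation on a separable space $H_\sigma$. Embed $A$ in $\cB(H_\pi)\oplus C([0,1],\cB(H_\sigma))$ by $a\mapsto(\pi(a),\sigma(a))$, and put
  \begin{equation*}
    J=\cK(H_\pi)\oplus C([0,1],\cK(H_\sigma)),\qquad B=A+J.
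  \end{equation*}
  The ideal $J$ is essential and its second summand contains no minimal non-zero ideals. So $\cK(H_\pi)$ is the only minimal non-zero ideal of $B$. An extension of $\alpha$ would restrict to some $\Ad U$ on $\cK(H_\pi)$, and then $\pi\circ\alpha=\Ad U\circ\pi$.
\end{proof}

We may thus assume that $\alpha$ fixes the class of every irreducible representation. Choose countably many pairwise inequivalent irreducible representations $(\pi_s,H_s)$, $s\in\Lambda$, with faithful direct sum, and regard $A$ as acting on $H=\bigoplus_sH_s$. Write
\begin{equation*}
  \cK=\cK(H),\qquad M=A''=\prod_s\cB(H_s),\qquad Z=A'=\ell^\infty(\Lambda).
\end{equation*}
Some unitary $u\in M$ implements $\alpha$, and the set of {\it all} unitaries on $H$ implementing $\alpha$ is
\begin{equation*}
  \cT=u\cdot U(Z).
\end{equation*}
The unitary group $U(Z)$ is a product of circles, so $\cT$ and $\cT^*$ are strongly compact. This compactness will stand in for the counting argument of Lemma \ref{le:plank}.

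\begin{lemma}\label{le:lift}
  If $\cT$ meets $A+\cK$ then $\alpha$ is inner.
\end{lemma}
\begin{proof}
  Let $I=A\cap\cK$ and $\Lambda_0=\{s:\pi_s(I)\neq0\}$. The $\pi_s$ with $s\in\Lambda_0$ restrict to pairwise inequivalent irreducible representations of $I$. By the structure theory of $C^*$-algebras of compact operators, $I$ is the $c_0$-sum of the $\cK(H_s)$, $s\in\Lambda_0$.

  Suppose $a+k\in\cT$ with $a\in A$ and $k\in\cK$. Then $k\in M\cap\cK$, so its part $k_0$ supported on $\Lambda_0$ belongs to $I$. Put $v=a+k_0\in A$.
  \begin{itemize}
  \item On $H_s$ with $s\in\Lambda_0$, the element $v$ agrees with $a+k$.
  \item On any other $H_s$ it agrees with $a$, and $\pi_s$ annihilates $a^*a-1$, $aa^*-1$ and $ax-\alpha(x)a$ for $x\in A$, since these lie in $I$.
  \end{itemize}
  In both cases $\pi_s(v)$ is unitary and intertwines $\pi_s$ with $\pi_s\circ\alpha$. So $v$ is unitary and $\alpha=\Ad v$.
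\end{proof}

In particular $\alpha$ is inner if $\dim H<\infty$, and we assume $\dim H=\infty$ from now on.

\begin{lemma}\label{le:dix}
  There is a separable $C^*$-algebra $C$ with $A\cup\{u\}\subseteq C\subseteq M$ such that every $b\in C$ commuting with $C$ modulo $\cK$ lies in $Z+\cK$.
\end{lemma}
\begin{proof}
  By Dixmier's approximation theorem \cite[Theorem 8.3.5]{kr}, each $b\in M$ has convex combinations of unitary conjugates arbitrarily close in norm to $Z$. Countably many unitaries of $M$ suffice to witness this for a given $b$. Start with $C_0=C^*(A,u)$, obtain $C_{n+1}$ from $C_n$ by adjoining such unitaries for each member of a countable dense subset of $C_n$, and let $C=\overline{\bigcup_n C_n}$.

  Every $b\in C$ then has convex combinations of $U(C)$-conjugates arbitrarily close to $Z$. If $b$ commutes with $C$ modulo $\cK$, these combinations all belong to $b+\cK$. The conclusion follows because $Z+\cK$ is closed.
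\end{proof}

The core of the proof is the following construction.

\begin{proposition}\label{pr:sep}
  There is a separable type I $C^*$-algebra $J$, with $\cK\subseteq J\subseteq\cB(H)$ and $AJ\subseteq J$, having the following property: if some element of $\cT$ normalizes $B=A+J$, then $\cT$ meets $A+\cK$.
\end{proposition}
\begin{proof}
  Take $C$ as in Lemma \ref{le:dix}. Let $\rho$ be a unital representation of $C$ on a separable space $E$, with kernel $C\cap\cK$ and of infinite multiplicity, so that $\rho(C)\cap\cK(E)=0$. Fix
  \begin{itemize}
  \item a dense sequence $(\eta_i)_{i\ge1}$ in the unit sphere of $E$, with associated states $\omega_i=\ip{\rho(\cdot)\eta_i}{\eta_i}\in\cS(A)$;
  \item a dense sequence $(a_j)_{j\geq 1}$ in $A$ with $a_1=1$;
  \item the projections $p_n$ onto $\mathrm{span}\{\rho(a_j)\eta_i: i,j\le n\}$, which increase strongly to $1$;
  \item and the groups $\Gamma_n=(\bZ/5)^n$, $n\ge1$, with disjoint union $\Gamma$.
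  \end{itemize}
  For $t\in\Gamma_n$ write $p(t)=p_n$.

  \medskip\noindent{\bf (1) Diagonalizing $\cT$.} Since $\rho\otimes 1$ annihilates $C\cap\cK$, Voiculescu's theorem \cite{voic} provides an isometry $V:E\otimes\ell^2\to H$ with $cV-V(\rho(c)\otimes1)$ compact for all $c\in C$. Its components $V'_m:E\to H$ have orthogonal ranges, so $(V'_m)^*\to0$ strongly, and hence uniformly on norm-compact sets.

  Enumerate $\Gamma=\{t_1,t_2,\dots\}$. By the strong compactness of $\cT\cup\cT^*$ we can recursively choose a subsequence $(V_{t_r})_r$ of $(V'_m)_m$ with
  \begin{equation}\label{eq:offdiag}
    \|V_{t_r}^*\,T\,V_{t_{r'}}\,p(t_{r'})\|\le4^{-r},\qquad\forall r'<r,\quad\forall T\in\cT\cup\cT^*.
  \end{equation}
  Use the $V_t$ to identify $E\otimes\ell^2(\Gamma)$ with a subspace of $H$, and extend operators on that subspace by zero. If $P$ denotes the projection onto it, then
  \begin{equation}\label{eq:essint}
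    cP\equiv\rho(c)\otimes1\equiv Pc,\qquad\forall c\in C.
  \end{equation}
  Let $R=\bigoplus_n p_n\otimes 1_{\ell^2(\Gamma_n)}$. For $T\in\cT$, the off-diagonal entries of $RTR$ have finite rank and summable norms by \eqref{eq:offdiag}. Thus
  \begin{equation}\label{eq:diag}
    RTR\equiv\Delta:=\bigoplus_{t\in\Gamma}T_t,\qquad T_t:=p(t)V_t^*TV_t\,p(t).
  \end{equation}
  We will use without comment the fact that the restrictions of a compact operator to the mutually orthogonal subspaces $E\otimes\ell^2(\Gamma_n)$ tend to zero in norm.

  \medskip\noindent{\bf (2) The algebra.} Let $\lambda$ be a primitive fifth root of unity. The functions $\chi_l(t)=5^{-n/2}\lambda^{l\cdot t}$, $l\in\Gamma_n$, form an orthonormal basis of $\ell^2(\Gamma_n)$. Denote the standard generators of $\Gamma_n$ by $\epsilon_{n,1},\dots,\epsilon_{n,n}$ and put $L_n=\{\pm\epsilon_{n,i}: i\le n\}$. For $f\in C(\cS(A))$ define
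  \begin{equation*}
    e_f=\sum_{n}\ \sum_{i\le n}\ \sum_{l=\pm\epsilon_{n,i}}f(\omega_i)\;\eta_i\eta_i^*\otimes\chi_l\chi_l^*,\qquad e=e_1.
  \end{equation*}
  The map $f\mapsto e_f$ is a $*$-homomorphism. By \eqref{eq:essint} we have $e_f\,a\,e_g\equiv e_{f\hat ag}$ for $a\in A$, where $\hat a(\omega)=\omega(a)$. So the closed span $J$ of $\cK$ and the operators $ae_fb$ (with $a,b\in A$) is a separable $C^*$-algebra, $AJ\subseteq J$, and
  \begin{equation}\label{eq:corner}
    eBe\subseteq\{e_f: f\in C(\cS(A))\}+\cK.
  \end{equation}
  The image of $e$ is a full projection of $J/\cK$ with commutative corner, so $J$ is of type I.

  Consider also the projection $Q=\bigoplus_np_n\otimes\sum_{l\in L_n}\chi_l\chi_l^*$, which satisfies $e\le Q\le R$. For $a\in A$ we have $\max_{i\le n}\|(1-p_n)\rho(a)\eta_i\|\to0$, so $(1-Q)ae\equiv0$ by \eqref{eq:essint}. Hence
  \begin{equation}\label{eq:qj}
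    (1-Q)J\subseteq\cK.
  \end{equation}
  From here on, $T\in\cT$ is assumed to normalize $B$, and $\Delta$ is as in \eqref{eq:diag}.

  \medskip\noindent{\bf (3) The projection $TeT^*$ belongs to $J$.} Write $TeT^*=a+j$ with $a\in A$ and $j\in J$. Fix $i$, and let $n\ge i$. The contraction $\Delta^*$ preserves $p_nE\otimes\ell^2(\Gamma_n)$, on which $e$ has rank $2n$. Therefore
  \begin{equation*}
    \sum_{l\in\Gamma_n}\|e\Delta^*(\eta_i\otimes\chi_l)\|^2\le2n,
  \end{equation*}
  and there is a vector $\theta_n=\eta_i\otimes\chi_l$ with $l\in\Gamma_n\setminus L_n$ and $\|e\Delta^*\theta_n\|^2\le 2n/(5^n-2n)$. As $n\to\infty$,
  \begin{itemize}
  \item $\ip{TeT^*\theta_n}{\theta_n}=\|eRT^*R\theta_n\|^2\to0$ by \eqref{eq:diag};
  \item $\ip{j\theta_n}{\theta_n}\to0$ by \eqref{eq:qj}, since $Q\theta_n=0$;
  \item and $\ip{a\theta_n}{\theta_n}\to\omega_i(a)$ by \eqref{eq:essint}.
  \end{itemize}
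  So $\omega_i(a)=0$ for every $i$. This means that $\rho(a)=0$, i.e.\ $a\in\cK\subseteq J$.

  \medskip\noindent{\bf (4) Only the averages of the $T_t$ matter.} Since $Te=(TeT^*)T$, step (3) and \eqref{eq:qj} give $(1-Q)Te\equiv0$. Together with \eqref{eq:diag} this yields
  \begin{equation}\label{eq:tedelta}
    Te\equiv RTe\equiv\Delta e\qquad\text{and}\qquad(1-Q)\Delta e\equiv0.
  \end{equation}
  On $\Gamma_n$, expand $T_t=\sum_{d\in\Gamma_n}\lambda^{d\cdot t}\,T_{n,d}$ with $T_{n,d}\in p_n\cB(E)p_n$. Then
  \begin{equation*}
    \Delta(\xi\otimes\chi_l)=\sum_dT_{n,d}\,\xi\otimes\chi_{l+d},\qquad Y_n:=T_{n,0}=5^{-n}\sum_{t\in\Gamma_n}T_t.
  \end{equation*}
  The only way to write $2\epsilon_{n,i}$ as a difference of two elements of $L_n$ is as $\epsilon_{n,i}-(-\epsilon_{n,i})$. So if $d\ne0$, at least one of $d\pm\epsilon_{n,i}$ lies outside $L_n$. It follows that for fixed $i$
  \begin{equation*}
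    \sum_{d\ne0}\|T_{n,d}\,\eta_i\|^2\le\sum_{l=\pm\epsilon_{n,i}}\|(1-Q)\Delta(\eta_i\otimes\chi_l)\|^2\xrightarrow[n\to\infty]{}0,
  \end{equation*}
  the limit being zero by \eqref{eq:tedelta}. Define isometries $W_{n,i}:E\to H$ by $W_{n,i}\xi=\xi\otimes\chi_{\epsilon_{n,i}}$. Using \eqref{eq:tedelta} once more, we obtain
  \begin{equation}\label{eq:avg}
    \|TW_{n,i}\eta_i-W_{n,i}Y_n\eta_i\|\xrightarrow[n\to\infty]{}0,\qquad\forall i.
  \end{equation}

  \medskip\noindent{\bf (5) Passing to the limit.} Fix $i$. For each $j\in J$ there is $j^{(i)}\in\cK(E)$ with
  \begin{equation*}
    \|jW_{n,i}-W_{n,i}\,j^{(i)}\|\xrightarrow[n\to\infty]{}0.
  \end{equation*}
  Indeed, for $j\in\cK$ take $0$, and for $j=ae_fb$ take $f(\omega_i)\rho(a)\eta_i\eta_i^*\rho(b)$. The general case follows by linearity and continuity, since necessarily $\|j^{(i)}\|\le\|j\|$.

  Apply this to $j=TeT^*$, which fixes the vectors $TW_{n,i}\eta_i$. By \eqref{eq:avg} we get $Y_n\eta_i-j^{(i)}Y_n\eta_i\to0$, so the sequence $(Y_n\eta_i)_n$ is relatively norm-compact. By a diagonal argument, a subsequence of the contractions $Y_n$ converges strongly to some $Y\in\cB(E)$. It is an isometry, because $\|Y\eta_i\|=1$ for all $i$ by \eqref{eq:avg}.

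  Next, $T^*eT\in B$, so \eqref{eq:corner} gives $eT^*eTe\equiv e_f$ for some $f\in C(\cS(A))$. Evaluating both sides in the vector states of $W_{n,i}\eta_i$ and passing to the limit along the subsequence, we find
  \begin{equation*}
    f(\omega_i)=\lim_n\|eTW_{n,i}\eta_i\|^2=|\ip{Y\eta_i}{\eta_i}|^2.
  \end{equation*}
  The $\eta_i$ being dense, Proposition \ref{pr:generic} applies to $\rho(A)\subseteq\cB(E)$ and $Y$. We conclude that
  \begin{equation}\label{eq:ya}
    Y-\rho(a)\in\cK(E)\quad\text{for some }a\in A.
  \end{equation}

  \medskip\noindent{\bf (6) Returning to $H$.} Since $u^*T$ is central in $M$, we have $Tc=(ucu^*)T$ for all $c\in C$. By \eqref{eq:essint},
  \begin{equation*}
    \|V_t^*TV_t\,\rho(c)-\rho(ucu^*)\,V_t^*TV_t\|\to0\quad\text{as }t\to\infty\text{ in }\Gamma.
  \end{equation*}
  As $p_n\to1$ strongly, $Y$ is the weak limit (along our subsequence) of the averages of $V_t^*TV_t$ over $\Gamma_n$. Hence $Y\rho(c)=\rho(ucu^*)Y$, and $\rho(u)^*Y$ is an isometry commuting with $\rho(C)$.

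  Put $b=u^*a\in C$. By \eqref{eq:ya}, the operators $\rho(b^*b-1)$ and $\rho(bc-cb)$, $c\in C$, are compact and therefore zero. So $b^*b\equiv1$ and $b$ commutes with $C$ modulo $\cK$. Lemma \ref{le:dix} gives $b\equiv z$ for some $z\in Z$. Write $z=z'|z|$ with $z'\in U(Z)$. Then $|z|\equiv1$, and $a=ub\equiv uz'\in\cT$.
\end{proof}

It only remains to assemble the pieces.

\begin{proof}[Proof of Theorem \ref{th:cast}(b)]
  By Lemma \ref{le:moves} we may assume that $\alpha$ fixes the classes of all irreducible representations. Let $B$ be as in Proposition \ref{pr:sep}. Since $\cK$ is the smallest non-zero ideal of $B$, every automorphism of $B$ is implemented by a unitary on $H$. If the automorphism extends $\alpha$, that unitary belongs to $\cT$. Proposition \ref{pr:sep} and Lemma \ref{le:lift} would then make $\alpha$ inner.
\end{proof}

\begin{remark}
  The non-unital case follows. An automorphism of a non-unital $C^*$-algebra $A$ extends to every $C^*$-algebra containing $A$ precisely when it is implemented by a unitary of the {\it minimal} unitization $\widetilde A$ (rather than of the multiplier algebra). Such a unitary normalizes any $B\supseteq A$, viewed as an ideal in its own unitization. For the converse, apply Theorem \ref{th:cast} to $\widetilde A$, noting that automorphisms of a unital $B\supseteq\widetilde A$ fix $1$.
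\end{remark}

\begin{remark}
  Theorem \ref{th:cast} says nothing about proper endomorphisms. If $s_1,\dots,s_n\in A$ are isometries with $\sum_i s_is_i^*=1$, then $x\mapsto\sum_i s_ixs_i^*$ extends to an endomorphism of every unital $B\supseteq A$; compare \cite[\S\S 2 and 4]{bg}. We have not determined whether these are the only endomorphisms that do.
\end{remark}

\section{II$_1$ factors}\label{se:fact}

In this section
\begin{itemize}
\item $M$ is a II$_1$ factor with separable predual, with trace $\tau$ and norm $\|x\|_2=\tau(x^*x)^{1/2}$;
\item $E_C$ is the trace-preserving expectation onto a von Neumann subalgebra $C$;
\item and endomorphisms are unital, hence automatically injective, trace-preserving and normal.
\end{itemize}

\begin{theorem}\label{th:fact}
  If an endomorphism $\alpha$ of $M$ is not an inner automorphism, there is a II$_1$ factor $N\supseteq M$ with separable predual such that $\alpha$ is not the restriction of any endomorphism of $N$.
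\end{theorem}

We fix such an $\alpha$, and look for an abelian subalgebra that it moves far away from itself.

\begin{proposition}\label{pr:abelian}
  There is an abelian von Neumann subalgebra $C\subseteq M$ containing unitaries $v_m$ with
  \begin{equation*}
    \|E_C(x\alpha(v_m)y)\|_2\xrightarrow[m\to\infty]{}0,\qquad\forall x,y\in M.
  \end{equation*}
\end{proposition}

For automorphisms this is close to Popa's results on singular maximal abelian subalgebras, \cite[Theorem 4.2]{popa83} and \cite[Theorem 2.1]{popa19}. We adapt his technique to endomorphisms, starting with the averaging argument of \cite{popa81}. For a finite-dimensional abelian unital $*$-subalgebra $D\subseteq M$ with minimal projections $q_j$, set
\begin{equation*}
  \Phi_D(x)=\sum_jq_j\,x\,\alpha(q_j).
\end{equation*}
This is the orthogonal projection of $L^2(M)$ onto the vectors fixed by $U(D)$ under the unitary action $w\cdot x=wx\alpha(w)^*$.

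\begin{lemma}\label{le:quant}
  Given such a $D$, a finite set $F\subseteq M$ and $\varepsilon>0$, there is a finite-dimensional abelian $D_1\supseteq D$ with $\|\Phi_{D_1}(x)\|_2<\varepsilon$ for $x\in F$, whose minimal projections all have trace less than $\varepsilon$.
\end{lemma}
\begin{proof}
  We first check that $G=U(D'\cap M)$ fixes no non-zero $b\in M$. Otherwise, after replacing $b$ by $qb\ne0$ for a suitable minimal projection $q\in D$, we would have $mb=b\alpha(m)$ for all $m\in qMq$. Then $bb^*$ is central in $qMq$, say $bb^*=\mu q$ with $\mu>0$. Choose matrix units $(f_{ij})$ in $M$ with $\sum_i f_{ii}=1$ and $f_{11}\le q$, and put $b'=\sum_if_{i1}\,b\,\alpha(f_{1i})$. One computes that $b'b'^*=\mu1$ and $mb'=b'\alpha(m)$ for all $m\in M$. So $\alpha$ would be an inner automorphism, contrary to our assumption.

  Consider now the tuple $y=(\Phi_D(x))_{x\in F}\in L^2(M)^F$, and suppose $y\neq0$. The element of least norm in the closed convex hull of $G\cdot y$ is $G$-fixed and has entries in $M$, so it is zero. Hence $\mathrm{Re}\ip{w\cdot y}{y}<\frac12\|y\|_2^2$ for some $w\in G$, which we may perturb so that it has finite spectrum. For $\widetilde D=C^*(D,w)$ we get
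  \begin{equation*}
    \sum_{x\in F}\|\Phi_{\widetilde D}(x)\|_2^2=\left\|\Phi_{\widetilde D}\left(\tfrac12(y+w\cdot y)\right)\right\|_2^2\le\tfrac34\|y\|_2^2.
  \end{equation*}
  Iterating achieves the first requirement. Subdividing the minimal projections achieves the second, and does not increase the norms in question.
\end{proof}

\begin{lemma}\label{le:signs}
  Given $D$ and $F$ as above and $\delta>0$, there is a self-adjoint unitary $v\in D'\cap M$ with $\tau(vD)=0$ and
  \begin{equation*}
    |\tau(vx)|,\quad|\tau(\alpha(v)x)|,\quad|\tau(vx\alpha(v)y)|\ <\ \delta,\qquad\forall x,y\in F.
  \end{equation*}
\end{lemma}
\begin{proof}
  Take $D_1$ as in Lemma \ref{le:quant}, with minimal projections $q_j$. Choose self-adjoint $h_j\in q_jMq_j$ with $h_j^2=q_j$ and $\tau(h_j)=0$, and let $v=\sum_j\sigma_jh_j$ for independent uniform random signs $\sigma_j$. Every outcome is a self-adjoint unitary in $D'\cap M$ with $\tau(vD)=0$.

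  By Cauchy--Schwarz, the mean of $|\tau(vx)|^2$ is $\sum_j|\tau(h_jx)|^2\le\varepsilon\|x\|_2^2$, and the same bound holds for $|\tau(\alpha(v)x)|^2$. With $c_{jk}=\tau(h_jx\alpha(h_k)y)$ and $h=\sum_j h_j$, we have
  \begin{equation*}
    \tau(vx\alpha(v)y)=\tau\big(h\,\Phi_{D_1}(x)\,\alpha(h)\,y\big)+\sum_{j\ne k}\sigma_j\sigma_kc_{jk}.
  \end{equation*}
  The first term has modulus at most $\varepsilon\|y\|$. Since $|c_{jk}|^2\le\varepsilon\|y\|^2\|q_jx\alpha(q_k)\|_2^2$, the second has mean square at most $2\sum_{j,k}|c_{jk}|^2\le2\varepsilon\|y\|^2\|x\|_2^2$. For small $\varepsilon$, some choice of signs therefore meets all of the finitely many requirements.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:abelian}]
  Let $(x_j)$ be $\|\cdot\|_2$-dense in the unit ball of $M$. We construct commuting self-adjoint unitaries $v_n$ recursively, writing $v_S=\prod_{n\in S}v_n$ for finite sets $S$. To obtain $v_n$, apply Lemma \ref{le:signs} with $D=C^*(1,v_1,\dots,v_{n-1})$, $\delta=2^{-n}$, and $F$ consisting of
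  \begin{equation*}
    v_Sx_j,\qquad x_kv_Sx_j,\qquad v_Sx_j\alpha(v_m)x_k
  \end{equation*}
  for $j,k\le n$, $m<n$ and $S\subseteq\{1,\dots,n-1\}$. Let $C$ be the von Neumann algebra generated by the $v_n$. The $v_S$ form an orthonormal basis of $L^2(C)$.

  Consider $z=x_j\alpha(v_m)x_k$ with $j,k\le m$. The choice of $v_m$ gives $|\tau(v_Sz)|<2^{-m}$ for the $2^m$ sets $S\subseteq\{1,\dots,m\}$: use the second estimate of Lemma \ref{le:signs} if $m\notin S$, and the third if $m\in S$. For $n>m$, the first estimate in the choice of $v_n$ gives $|\tau(v_Sz)|<2^{-n}$ for the $2^{n-1}$ sets with $\max S=n$. Hence
  \begin{equation*}
    \|E_C(z)\|_2^2\le2^{-m}+\sum_{n>m}2^{-n-1}\le2^{1-m},
  \end{equation*}
  and the claim follows by density.
\end{proof}

Two known results complete the argument.
\begin{itemize}
\item Let $N=M*_CM_2$ be a tracial amalgamated free product, and let $Q\subseteq M$ be a von Neumann subalgebra containing unitaries $w_m$ with $\|E_C(xw_my)\|_2\to0$ for all $x,y\in M$. Then $Q'\cap N\subseteq M$, by Ioana, Peterson and Popa \cite[Theorem 1.1]{ipp}.
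\item There is a II$_1$ factor $P$ with separable predual that is not isomorphic to a subfactor of $M$, by Ozawa \cite{oz}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:fact}]
  With $C$ as in Proposition \ref{pr:abelian} and $P$ as just described, put
  \begin{equation*}
    N=M*_C(C\,\overline\otimes\,P).
  \end{equation*}
  This algebra has separable predual, and $\alpha(C)'\cap N\subseteq M$ by the first result above. In particular the center of $N$ lies in $M$, so $N$ is a II$_1$ factor. If an endomorphism $\beta$ of $N$ extended $\alpha$, then $\beta(P)$ would commute with $\beta(C)=\alpha(C)$. It would thus be a copy of $P$ inside $M$, which is impossible.
\end{proof}

\begin{remark}
  The trace is used throughout this section, and we make no claim about factors of type III. Amalgamated free products will not suffice there: a modular automorphism of $M$ extends along every inclusion $M\subseteq N$ admitting a faithful normal conditional expectation, whether or not it is inner.
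\end{remark}

\end{document}
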